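# The Optimal Connectivity Bound for Open Complete Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a symmetrizer lemma for their generalized Jacobian rings, Asakura and Saito proved Nori's connectivity for families of open complete intersections whose codimension is bounded by a linear function of the degrees. We determine the exact codimension at which connectivity first fails, for every multidegree beyond an explicit bound and for boundary divisors of arbitrary degrees. The extremal families are built from linear subspaces. In even degree the new classes remain algebraic in a much larger range, which proves a case of a conjecture of Otwinowska. We also prove the symmetrizer lemma, without assuming the degrees large, with a polynomial bound whose leading term is optimal.

## Contents

- §0 Introduction
- §1 Statement of the main theorems
- §2 An annihilation lemma
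- §3 A vanishing lemma
- §4 Classes with small support
- §5 Proof of Theorems (II) and (II′)
- §6 Proof of Theorem (I)
- §7 Proof of Theorem (III)
- References

## §0. Introduction

In this paper we determine how special a family of open complete intersections may be before Nori's connectivity theorem [N] fails for it. Let $\mathcal X\subset\mathbb P^n_S$ be a family of smooth complete intersections of multidegree $(d_1,\dots,d_r)$ and dimension $m=n-r$. Let $\mathcal Y\subset \mathbb P^n_S$ be a union of $s\ge0$ families of hypersurfaces, of degrees $e_1,\dots,e_s$, cutting a simple normal crossing divisor on each fiber. Put $\mathcal U=\mathcal X\setminus\mathcal Y$ and $\mathcal U_0=\mathbb P^n_S\setminus\mathcal Y$. The codimension $c$ of the family is defined in §1. For equal degrees our main result reads as follows.

**Theorem (0-1).** *Let $m<t<2m$ and $k=m-[t/2]$. Assume $d_1=\dots=d_r=d\ge(3n+s)^{16n}$, and that $r\ge2$ or $s=0$. Then $H^t(\mathcal U_0,\mathbb Q)\to H^t(\mathcal U,\mathbb Q)$ is surjective for all families of codimension at most $c$ if and only if*
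$$c<r\binom{d+k}{k}-(k+1)(n-k).$$

The right hand side is the codimension of the locus of complete intersections containing a $k$-plane. Theorem (I) gives the exact bound for all $r$, $s$ and unequal degrees.

Effective forms of Nori's theorem for $c=0$ are due to Paranjape [P], Nagel [Na] and Voisin [V2]. For $c>0$ the closest results are the following two.

- Asakura and Saito [AS, Th.(0-1), (9-2)] assume $s\le m+2$ and $c\le(r+k-1)\delta-t-r-1$, where $\delta$ is the least of all the $d_i$ and $e_l$.
- For hypersurfaces without boundary, Otwinowska [O3] proved connectivity for $c\le(1-\epsilon)d^k/k!$ and $d$ large in terms of $\epsilon$. She conjectured that for $c=O(d^k)$ the new classes are algebraic.

For hypersurfaces and $t=m$ even the question is the Noether–Lefschetz problem, for which see [G1], [V1], [O1], [O2]. Theorem (II′) proves the even degree case of Otwinowska's conjecture for smooth families in $\mathbb P^n$, up to codimension a constant times $d^{k+1}$. Theorem (III) replaces the linear bound in the symmetrizer lemma [AS, Th.(III)] by a polynomial one.

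We obtain the exact bound by localizing cohomology classes. In §2 we find many forms of low degree that annihilate the normal space of the family. In §3 we show that the obstruction to extending a class vanishes off their common zero locus, which has dimension at most $k$. In §4 we analyze classes supported on such a locus and count parameters.

The passage between coherent and Betti cohomology is Nori's. Ideals of low degree with small base locus, and their squares, were used for Hodge loci in [V1], [O1], [O2]. The use of Green's restriction theorem in §7 follows [O3].

Our lower bound on the degrees is surely far from the truth, but some lower bound is needed. Voisin [V2] found a new class for $r=1$, $s=c=0$, $t=2m-1$ and $d=2m$, although the displayed inequality holds there.

## §1. Statement of the main theorems

We work over $\mathbb C$. Fix $1\le r\le n-1$, $s\ge0$, $1\le d_1\le\dots\le d_r$ and $e_1,\dots,e_s\ge1$. Put $m=n-r$, $\mathbf d=\sum d_i$ and $\delta=\min\{d_i,e_l\}$. Let $P=\bigoplus P^u=\mathbb C[X_0,\dots,X_n]$ and $\mathcal E=\bigoplus\mathcal O(d_i)\oplus\bigoplus\mathcal O(e_l)$. As in [AS] we write
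$$A=P[\mu_1,\dots,\mu_r,\lambda_1,\dots,\lambda_s]=\bigoplus A_\nu(\ell),\qquad A_\nu(\ell)=H^0(\mathbb P^n,S^\nu\mathcal E(\ell)).$$
The Jacobian ring of $\sigma=\sum F_i\mu_i+\sum G_l\lambda_l\in A_1(0)$ is $B=A/J$, where $J=(\partial\sigma/\partial X_u,\ F_i,\ G_l\lambda_l)$. A set of forms is *transversal* at a point if those vanishing there have linearly independent differentials.

**Definition (1-1).** A *family* is a smooth irreducible variety $S$ with a morphism $\sigma:S\to A_1(0)$ such that, in each fiber, the forms $F_i,G_l$ are transversal at every point of $\{F_1=\dots=F_r=0\}$. In $\mathbb P^n_S$ we put
$$\mathcal X_j=\{F_1=\dots=F_j=0\},\qquad \mathcal Y=\{G_1\cdots G_s=0\},\qquad \mathcal U_j=\mathcal X_j\setminus\mathcal Y,$$
and $\mathcal X=\mathcal X_r$, $\mathcal U=\mathcal U_r$. The *codimension* of the family is
$$c=\max_{x\in S}\dim\operatorname{Coker}(T_xS\to B_1(0)).$$

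For the families of [AS] with $m\ge2$, this is their invariant $c_S(\mathcal X,\mathcal Z)$, by [AS, Th.(I)(2)]. Note that we allow $\mathcal X_j$ to be singular for $j<r$.

For $0\le b<m$ and $1\le j\le r$ put
$$k_j=n-j-b,\qquad \theta_j=\sum_{i=1}^j\binom{d_i+k_j}{k_j}-(k_j+1)(n-k_j).$$
The first main theorem gives the exact bound.

**Theorem (I).** *Let $0\le t<2m$, $b=[t/2]$ and $d_1\ge(3n+s)^{16n}$. Put $\varepsilon=1$ if $t$ is odd, $s\ge1$, and either $k_1=1$ or $d_1\in\sum_l\mathbb Z_{\ge0}e_l$. Put $\varepsilon=0$ otherwise. Let*
$$\Theta=\min\{\theta_1-\varepsilon,\ \theta_2,\dots,\theta_r\}.$$

(1) *If $c<\Theta$, then $H^t(\mathcal U_0,\mathbb Q)\to H^t(\mathcal U,\mathbb Q)$ is surjective.*

(2) *If $2b\ge m$, there is a family with $c=\Theta$ for which it is not surjective.*

For $s=0$ the surjectivity is equivalent to $H^{t+1}(\mathbb P^n_S,\mathcal X,\mathbb Q)=0$. For equal degrees the minimum is attained at $j=r$, which gives Th.(0-1).

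The second main theorem concerns the Hodge filtration. Fix $a,b\ge0$ with $k=m-b\ge1$, and put
$$t=a+b,\qquad \kappa=n+s+t+1,\qquad C=\kappa^{8n}.$$
Cohomology has complex coefficients unless we say otherwise.

**Theorem (II).** *Assume $d_1\ge C^2$. Then $F^aH^t(\mathcal U_0)\to F^aH^t(\mathcal U)$ is surjective if*
$$c+\max\{a-b,0\}<\min_j\theta_j.$$
*If $s=0$ and all $\mathcal X_j$ are smooth over $S$, it suffices that $c<\min_j\theta_j$.*

For surfaces in $\mathbb P^3$ and $(a,b)=(2,0)$ the condition is $c<\binom{d+2}{2}-5$. This is the bound obtained in [AS2] for the complement of three planes.

**Theorem (II′).** *Assume $d_1\ge C$ and $C(c+\kappa)\le d_1^{k+1}$. If $a<b$, then $F^aH^t(\mathcal U_0)\to F^aH^t(\mathcal U)$ is surjective. If $a=b$, then $H^{2b}(\mathcal U,\mathbb Q)$ is spanned by the image of $H^{2b}(\mathcal U_0,\mathbb Q)$ and by classes of algebraic cycles.*

For smooth families of hypersurfaces in $\mathbb P^n$, this is [O3, Conj.1] for $p\le q$ and [O3, Conj.2] in even degree.

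The two assertions of [AS, Th.(0-1)] now take the following form. (The first of them has to be read modulo the classes coming from $S$ and from units.)

**Corollary (1-1).** (1) *Let $a,s\ge1$ and $\delta\ge C^2$, and assume the forms are transversal on all of $\mathbb P^n$. If*
$$c+\max\{a-b,0\}<r\binom{\delta+k}{k}-(k+1)(n-k),$$
*then $F^aH^t(\mathcal U)$ lies in the subalgebra generated by $H^*(S)$ and the classes $d\log(G_l^{e_1}/G_1^{e_l})$.*

(2) *Let $s=1$, $k'=k-1\ge1$, $e_1\ge C$ and $C(c+\kappa)\le e_1^{k'+1}$. Then $F^aH^{t+1}(\mathcal X,\mathcal X\cap\mathcal Y)=0$ if*
$$c<\sum_{i}\binom{d_i+k'}{k'}+\binom{e_1+k'}{k'}-(k'+1)(n-k').$$

The last main theorem is the symmetrizer lemma. Write $c=\sum_{i=1}^\delta\binom{c_i}{i}$ with $c_\delta>\dots>c_1\ge0$, and put
$$c^{(u)}=\sum_{i=1}^\delta\binom{c_i-u}{i},\qquad\text{where }\binom xi=0\text{ for }x<i.$$

**Theorem (III).** *Let $s\ge1$, and let the forms $F_i,G_l$ be transversal on all of $\mathbb P^n$. Let $V\subset B_1(0)$ have codimension $c$. Let $p,q\ge0$ and $\ell\ge\mathbf d-n-1$. Exclude the case in which $p=m-1$, $\ell=\mathbf d-n-1$, $q\ge2$ and $r+s>n+2$ all hold. Then*
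$$B_p(\ell)\otimes\wedge^{q+1}V\to B_{p+1}(\ell)\otimes\wedge^qV\to B_{p+2}(\ell)\otimes\wedge^{q-1}V$$
*is exact if, for some $0\le u\le\min\{p,n-2\}$,*
$$\delta(r+p-u)+\ell\ge\mathbf d+q+c^{(u)}.$$
*In particular, for $p<m$ and $\delta\ge n+q+r$ it is exact if*
$$c\le\sum_{i=0}^{r-1}\binom{\delta-i+p+1}{p+1}-\binom{n+p+q+2}{p+1}.\tag{1-1}$$

The inequality for $u=0$ is that of [AS, Th.(III)(iii)], where $\ell$ is also bounded above. The excluded case is the one singled out in [AS, Rem.(1-1)]. The leading term $r\delta^{p+1}/(p+1)!$ of (1-1) cannot be improved in general (Rem.(7-1)). We do not claim that the lower terms are optimal.

## §2. An annihilation lemma

We shall remove the equations $F_r,\dots,F_1$ one at a time. Sections 2 to 4 treat one step, in the following setting.

Fix $j\ge1$ and $a,b\ge0$ with $k:=n-j-b\ge1$. Let $t=a+b$, $\kappa\ge n+s+t+1$ and $C=\kappa^{8n}$. We consider forms $F_1,\dots,F_j,G_1,\dots,G_s$ over $S$, with degrees in any order, and put
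$$d=d_j,\qquad E=\bigoplus_{i\le j}P(d_i)\oplus\bigoplus_lP(e_l).$$
The forms give a morphism $\sigma:S\to E_0$. **In §§2–4, $c$ denotes an upper bound for the corank of $d\sigma$ at all points.**

Let $\Sigma_i\subset\mathcal X_i$ be the closed set where $F_1,\dots,F_i,G_1,\dots,G_s$ are not fiberwise transversal. We assume that the fibers of $\Sigma_j$ have dimension at most $k-2$ (so they are empty if $k=1$). Since $\Sigma_{j-1}\cap\mathcal X_j\subset\Sigma_j$, the fibers of $\Sigma_{j-1}$ have dimension at most $k-1$. Hence the fibers of $\mathcal X_{j-1}$ are normal irreducible complete intersections of dimension $b+k+1$.

Let $K=\mathbb C(S)$. Let $W\subset E_0\otimes K$ be spanned by the image of $d\sigma$ and by the elements $X_v\,\partial\sigma/\partial X_u$, $F_i\mu_i$ and $G_l\lambda_l$.

**Proposition (2-1).** *Assume $d\ge C$ and $Cc\le d^{k+1}$. After shrinking $S$, there are finitely many forms $f_\alpha$ over $S$, of one degree $\rho\le d/\kappa^3$, with the following properties.*

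(i) $f_\alpha E_0\subset P^\rho\cdot W$.

(ii) *Their common zero locus $\Gamma\subset\mathcal X_{j-1}$ has fibers of dimension at most $k$, and the reduced $k$-dimensional part of each fiber has degree at most $d/(8\kappa)$.*

We deduce this from the following lemma.

**Lemma (2-1).** *Let $N$ be a finitely generated graded $P_K$-module, $u\in\mathbb Z$ and $\eta\ge0$. There is a subspace $I\subset P_K^\eta$ of codimension at most $\dim N_{u+\eta}$ with $I\cdot I\cdot N_u=0$.*

*Proof.* For $\phi\in N_{u+2\eta}^*$ consider the map $P_K^\eta\to N_{u+\eta}^*$ given by $f\mapsto f\phi$. It depends linearly on $\phi$. Choose $\phi$ for which its rank is maximal, and let $I$ be the kernel.

For any $\psi\in N_{u+2\eta}^*$ the rank does not increase along the line $\phi+z\psi$. The usual description of the tangent space to the matrices of given rank therefore gives $I\psi\subset P_K^\eta\phi$. So for $f,f'\in I$ we have $f\psi=g\phi$ for some $g$, and $f'f\psi=gf'\phi=0$. As $\psi$ is arbitrary, $f'fN_u=0$. ∎

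We also need a lower bound for Hilbert functions. Let $Y\subset\mathbb P^n$ be reduced, of pure dimension $k$ and degree $\nu$. Projecting $Y$ birationally onto a hypersurface of $\mathbb P^{k+1}$ gives
$$h_Y(u)\ge\sum_{i=0}^{\min\{\nu-1,u\}}\binom{u-i+k}{k}.\tag{2-1}$$

*Proof of Pr.(2-1).* We work over $K$ and spread out at the end. Put $\eta=[d/\kappa^4]$ and $N=E_K/P_KW$, so that $\dim N_0\le c$. Let $E'\subset E$ be the sum of the summands $P(e)$ with $e>\eta$, and let $N'$ be its image in $N$.

The maximal minors of $W\otimes P_K\to (E/E')_K$ have degree $u_0\le(j+s)\eta$, and they multiply $N$ into $N'$. (If $E'=E$, take the single minor $1$.) At a point where the forms are transversal, $W$ generates the bundle associated with $E$. So the minors have no common zero on $\mathcal X_{j-1}$ outside $\Sigma_j\cup\Sigma_{j-1}$.

By Macaulay's theorem, $\dim(P/\mathfrak a)_i/\binom{i+n}{n}$ is non-increasing in $i$ for every homogeneous ideal $\mathfrak a$. Filtering $N'$ by the summands of $E'$, we get $\dim N'_u\le c(1+u/\eta)^n$ for $u\ge0$. Hence Lem.(2-1) gives $I\subset P_K^\eta$ with
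$$\operatorname{codim}I\le\kappa^nc,\qquad I\cdot I\cdot N'_{u_0}=0.$$
Let the $f_\alpha$ be the products of a minor and two elements of a basis of $I$. They satisfy (i), and $\rho=u_0+2\eta\le\kappa\eta$.

It remains to bound the zero locus of $I$. Since $k+1\le n$, we have
$$\binom{\eta+k+1}{k+1}\ge\frac{(\eta+1)^{k+1}}{(k+1)!}>\kappa^{-5n}d^{k+1}\ge\kappa^nc.$$
So this locus has dimension at most $k$, and by (2-1) its $k$-dimensional part has degree $\nu\le\eta$. The terms in (2-1) decrease, so that
$$\kappa^nc\ge\frac{\nu}{\eta+1}\binom{\eta+k+1}{k+1}\ge\nu\kappa^{-5n}d^k.$$
Thus $\nu\le\kappa^{6n}c/d^k\le d/(8\kappa)$. ∎

## §3. A vanishing lemma

Put
$$\mathcal V=\mathcal U_{j-1}\setminus(\Sigma_{j-1}\cup\Sigma_j),\qquad \mathcal D=\mathcal V\cap\mathcal X_j=\mathcal U_j\setminus\Sigma_j.$$
Both are smooth over $S$. Call $\xi\in F^aH^{t+1}(\mathcal V,\mathcal D)$ *admissible* if $\xi\in\partial F^aH^t(\mathcal D)$ or if $\Sigma_{j-1}=\emptyset$.

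**Theorem (3-1) (vanishing lemma).** *Let the assumptions and $\Gamma$ be as in Pr.(2-1). After shrinking $S$, restriction to $(\mathcal V\setminus\Gamma,\mathcal D\setminus\Gamma)$ kills*

(1) *every admissible class, and*

(2) *the group $F^{a'}H^{t'}(\mathcal V,\mathcal D)$, whenever $t'\le t+1$ and $t'-a'\le b$.*

*Proof.* We may assume that $S$ is affine, that $\Omega^1_S$ is free, and that the relations in Pr.(2-1)(i) have coefficients in $\mathcal O(S)$. We discard those $f_\alpha$ which vanish on $\mathcal X_{j-1}$. In (2) we may assume $a'\ge0$.

Let $\mathcal W_1=\mathcal X_{j-1}\setminus\Sigma_j$, and let $\iota:\mathcal W_2=\mathcal W_1\setminus\Sigma_{j-1}\hookrightarrow\mathcal W_1$. Using differentials over $\mathbb C$, put
$$\Omega=\Omega^1_{\mathcal W_2}(\log(\mathcal X_j+\mathcal Y)),\qquad \mathcal K^p=\iota_*\big((\wedge^p\Omega)(-\mathcal X_j)\big).$$
Then $\mathbb H^*(\mathcal W_2,\mathcal K^\bullet)=H^*(\mathcal V,\mathcal D)$. Restricting from a normal crossing compactification shows that $F^{a'}$ lies in the image of $\mathbb H^*(\mathcal W_2,\mathcal K^{\ge a'})$ (cf. [D], [N]).

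Since $\mathcal X_j\setminus\Sigma_j$ is closed in $\mathcal W_1$ and contained in $\mathcal W_2$, we have on $\mathcal W_1$ the exact sequence
$$0\to\mathcal K^\bullet\to\iota_*\Omega^\bullet_{\mathcal W_2}(\log\mathcal Y)\to\Omega^\bullet_{\mathcal X_j\setminus\Sigma_j}(\log\mathcal Y)\to0.$$
Hence every admissible class comes from $\mathbb H^{t+1}(\mathcal W_1,\mathcal K^{\ge a})$.

In case (1) put $(\mathcal W,i_0,a',t')=(\mathcal W_1,b+1,a,t+1)$. In case (2) put $(\mathcal W,i_0)=(\mathcal W_2,b)$. In both cases $t'-a'\le i_0$, and $\mathcal X_{j-1}\setminus\mathcal W$ has codimension at least $i_0+2$. It suffices to show that $\mathbb H^{t'}(\mathcal W,\mathcal K^{\ge a'})$ restricts to zero on $\mathcal W\setminus\Gamma$. We use the following lemma.

**Lemma (3-1).** *Let $f$ be one of the $f_\alpha$. If $i\le i_0$ and $u+p+i<d$, then*
$$f^p:H^i(\mathcal W,\mathcal K^p(u-p\rho))\to H^i(\mathcal W,\mathcal K^p(u))$$
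*is the zero map.*

Granting the lemma, we finish the proof. For a non-empty set $L$ of indices put $f_L=\prod_{\alpha\in L}f_\alpha$. For $w\ge0$ let $\mathcal C_w$ be the Čech–de Rham complex with bounded poles, whose terms are
$$\mathcal K^p\big((w+p)\operatorname{div}f_L\big)\qquad(p\ge a'),$$
placed in degree $p+|L|-1$. For fixed $p$ the augmented Čech complex is the Koszul complex on the $f_\alpha^{w+p}$. So $\mathcal K^{\ge a'}\to\mathcal C_w$ is a quasi-isomorphism off $\Gamma$. It is therefore enough to show that $\mathbb H^{t'}(\mathcal W,\mathcal C_0)\to\mathbb H^{t'}(\mathcal W,\mathcal C_{(b+2)\kappa})$ is zero.

A term contributes to $\mathbb H^{t'}$ through its $H^i$, where $i=t'-p-|L|+1\ge0$. For such a term $i\le i_0$, $|L|\le b+2$ and $p+i\le\kappa$. If $w+\kappa\le(b+2)\kappa$, its twist in $\mathcal C_{w+\kappa}$ is at most
$$(b+3)\kappa(b+2)\rho\le(\kappa-1)\kappa^2\rho<d-\kappa.$$
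On this term the inclusion $\mathcal C_w\to\mathcal C_{w+\kappa}$ is multiplication by $f_L^\kappa$. By Lem.(3-1) it is zero on $H^i$. Hence the inclusion raises by one step the filtration induced on $\mathbb H^{t'}$ by the stupid filtration. That filtration has at most $t'-a'+1\le b+2$ non-zero graded pieces, so the composite of $b+2$ inclusions is zero. ∎

*Proof of Lem.(3-1).* The universal locus $\{F_1=\dots=F_{j-1}=0\}\subset\mathbb P^n\times E_0$ is a vector bundle over $\mathbb P^n$. On it the divisors $F_j=0$ and $G_l=0$ are subbundles with normal crossings. Take the logarithmic tangent bundle of its product with $S$, and let $\tilde T$ be the pull-back to $\mathcal X_{j-1}$ along the graph of $\sigma$. Put
$$M=\operatorname{Ker}\Big(E_0\otimes\mathcal O_{\mathbb P^n}\to\bigoplus_{i\le j}\mathcal O(d_i)\oplus\bigoplus_l\mathcal O(e_l)\Big).$$
Then $\tilde T$ contains the pull-back of $M$, and the quotient is an extension of $T_{\mathbb P^n}$ by a trivial bundle. On $\mathcal W_2$ we have the normal sequence
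$$0\to\Omega^*\to\tilde T\xrightarrow{\ \pi\ }E_0\otimes\mathcal O\to0.$$

We first show that this sequence splits after multiplication by $f$. The generators of $W$ lift to global sections of $\tilde T$, given by vector fields on $S$ and by the action of $GL_{n+1}\times\mathbb G_m^{j+s}$. For $v\in E_0$ write $fv=\sum g_iw_i$, where the $w_i$ are such generators. Then $f\otimes v-\sum g_i\otimes w_i$ is a section of $M(\rho)$, so $f\otimes v$ lifts to $\tilde T(\rho)$.

We obtain $\chi:E_0\otimes\mathcal O\to\tilde T(\rho)$ with $\pi\chi=f$. The map $f-\chi\pi$ sends $\tilde T$ to $\Omega^*(\rho)$ and equals $f$ on $\Omega^*$. Dualize, take $\wedge^p$, and apply $\iota_*$, using that $\mathcal W_1$ is normal. We find that multiplication by $f^p$ factors as
$$\mathcal K^p(u-p\rho)\to(\wedge^p\tilde T^*)(u-d)\to\mathcal K^p(u).$$

It remains to show that the middle term has no $H^i$. It is filtered by pull-backs of bundles $\mathcal F^*(u-d)$, where $\mathcal F=\wedge^{p_1}T_{\mathbb P^n}\otimes\wedge^{p_2}M$ and $p_1+p_2\le p$. Both $T_{\mathbb P^n}$ and $M$ are $1$-regular, so $\mathcal F$ is $p$-regular. Dualizing a linear resolution of $\mathcal F$ ([L, §1.8]) gives a locally split exact sequence
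$$0\to\mathcal F^*\to\bigoplus\mathcal O(p)\to\bigoplus\mathcal O(p+1)\to\cdots.$$
As $u-d+p+i<0$, we only need $H^{i'}(\mathcal W,\mathcal O(v))=0$ for $v<0$ and $i'\le i_0$. This holds on $\mathcal X_{j-1}$, which is a complete intersection of relative dimension greater than $i_0$ over an affine base. It then holds on $\mathcal W$, because $\mathcal X_{j-1}$ is Cohen–Macaulay and the complement of $\mathcal W$ has codimension at least $i_0+2$. ∎

## §4. Classes with small support

We keep the setting of §§2–3 and assume
$$d\ge C,\qquad C(c+\kappa)\le d^{k+1}.\tag{4-1}$$
Put $\theta=\sum_{i\le j}\binom{d_i+k}{k}-(k+1)(n-k)$. Let $Q_i$ be the irreducible variety of all $(\Pi,F_1,\dots,F_i,G_1,\dots,G_s)$, where $\Pi$ is a $k$-plane on which $F_1,\dots,F_i$ vanish.

**Proposition (4-1).** *Let $\xi$ be admissible.*

(1) *If $a<b$, then $\xi=0$. If $a=b$, then $\xi$ is the boundary of a linear combination of cycle classes on $\mathcal D$.*

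(2) *If $c+\max\{a-b,0\}<\theta$, then $\xi=0$.*

(3) *If $c<\theta$, $s=0$ and $\Sigma_{j-1}=\emptyset$, then $\xi=0$.*

(4) *Suppose $c<\theta$, $a=b+1$ and $\xi\ne0$. Then $c=\theta-1$. After an étale base change, $\xi$ is a non-zero multiple of the class of a family of $k$-planes $\Pi\subset\mathcal X_{j-1}$ with $\Pi\cap\mathcal X_j\subset\mathcal Y$, and $S\to Q_{j-1}$ is dominant.*

We use freely that $F^a$ is exact on mixed Hodge structures. We also use purity. If $Z$ is closed of codimension at least $g$ in a smooth variety $V$, then
$$H^i_Z(V)=0\ \text{ for } i<2g,\qquad F^pH^i_Z(V)=0\ \text{ for } i-p<g.\tag{4-2}$$
This follows from the Gysin isomorphisms for a smooth stratification of $Z$.

A *logarithmic $v$-form* on $V$ is a form with logarithmic poles on a normal crossing compactification. Such forms are identified with $F^vH^v(V)$ by [D]. The proof of the proposition needs three lemmas.

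**Lemma (4-1).** (1) *If $t'\le t+1$ and $t'-a'\le b$, then $F^{a'}H^{t'}(\mathcal V,\mathcal D)=0$ over every sufficiently small affine open subset of $S$. For this it suffices that $d\ge C$ and $Cc\le d^{k+1}$.*

(2) *Every dominant étale base change is injective on $F^aH^{t+1}(\mathcal V,\mathcal D)$.*

*Proof.* (1) The set $\Gamma$ has codimension at least $b+1$ in $\mathcal V$ and meets $\mathcal D$ in codimension at least $b$. Consider the exact sequence
$$H^{i-1}_\Gamma(\mathcal D)\to H^i_\Gamma(\mathcal V,\mathcal D)\to H^i_\Gamma(\mathcal V)\to H^i_\Gamma(\mathcal D).\tag{4-3}$$
With (4-2) it gives $F^{a'}H^{t'}_\Gamma(\mathcal V,\mathcal D)=0$. Now apply Th.(3-1)(2).

(2) Finite étale pull-back is injective, so it suffices to treat restriction to a dense open subset. Stratify its complement. A smooth stratum $S'$ of codimension $g\ge1$ contributes to the kernel through
$$F^{a-g}H^{t+1-2g}(\mathcal V_{S'},\mathcal D_{S'}).$$
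Only $g\le\kappa$ matters, and the corank on $S'$ is at most $c+g$. By (1) and noetherian induction we can choose the strata so that all these groups vanish. ∎

**Lemma (4-2).** *Let $V,T$ be smooth and irreducible. Let $\omega\ne0$ be a logarithmic form of degree at most $v$ on $V\times T$. Let $\Delta\subset V\times T$ be a reduced divisor on whose smooth part $\omega$ pulls back to zero. Then the divisors $\Delta_x\subset V$, for general $x\in T$, depend on at most $v$ parameters.*

*Proof.* By the Künneth formula $\omega=\sum\eta_i\wedge\tau_i$. Here the $\eta_i$ are homogeneous logarithmic forms on $V$, linearly independent over $\mathbb C$, and the $\tau_i$ are non-zero logarithmic forms on $T$. Let $\eta_1,\dots,\eta_h$ be those of least degree.

A component of $\Delta$ which does not dominate $V$ is constant in $x$. Take a component which dominates $V$, and let $T_y\subset T$ be the fiber of its smooth part over a general $y\in V$. The term of least degree along $V$ in the equation $\omega|_\Delta=0$ reads
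$$\sum_{i\le h}\eta_i(y)\otimes\tau_i|_{T_y}=0.$$
The classes of the $\tau_i|_{T_y}$ are flat sections of the local system $H^*(T_y)$. Pairing with a local flat section of the dual system gives a relation among the $\eta_i$ with constant coefficients. So these classes vanish. Since the forms are logarithmic, $\tau_1|_{T_y}=0$.

Now let $x$ be general. For general $y$ in any moving component of $\Delta_x$, the conormal vector $\zeta$ of $T_y$ at $x$ satisfies $\zeta\wedge\tau_1(x)=0$. Such covectors span a space of dimension at most $\deg\tau_1\le v$. A tangent vector killed by all of them does not move $\Delta_x$ to first order. Thus $x\mapsto\Delta_x$ has generic rank at most $v$. ∎

**Lemma (4-3).** *Let $\Gamma'\subset\mathcal X_{j-1}$ have reduced fibers of pure dimension $k$ and degree $\nu$, where $1\le\nu\le d/(8\kappa)$. Let $0\le w\le t$. Suppose that, along a general fiber of*
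$$\gamma:\ x\mapsto(\Gamma'_x,F_1,\dots,F_{j-1},G_1,\dots,G_s),$$
*the restriction $F_j|_{\Gamma'_x}$ depends on at most $\nu w$ parameters. If $\nu\ge2$, then $c\ge\theta$. If $\nu=1$, then $c\ge\theta-w$, and equality forces $S\to Q_{j-1}$ to be dominant.*

*Proof.* In general coordinates each $X_i$ with $i>k$ satisfies on $\Gamma'_x$ a monic homogeneous equation of degree $\nu$ over $\mathbb C[X_0,\dots,X_k]$. These equations cut out a set of dimension $k$, so they determine $\Gamma'_x$ up to finitely many choices. Hence $\Gamma'_x$ depends on at most $(n-k)\big(\binom{\nu+k+1}{k+1}-1\big)$ parameters. Counting the dimension of $\sigma(S)$ gives
$$c\ge\sum_{i\le j}h_{\Gamma'_x}(d_i)-(n-k)\Big(\binom{\nu+k+1}{k+1}-1\Big)-\nu w.$$
For $\nu=1$ the right hand side is $\theta-w$, and equality requires $\dim\gamma(S)=\dim Q_{j-1}$.

For $\nu\ge2$ we have $\binom{\nu+k+1}{k+1}\le\nu\binom{\nu+k}{k}$. So (2-1) gives
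$$c-\theta\ge(\nu-1)\binom{d-\nu+k}{k}-\kappa\nu\binom{\nu+k}{k}.$$
The ratio of the two binomial coefficients is at least $(d-\nu+k)/(\nu+k)\ge2\kappa$. Hence $c\ge\theta$. ∎

*Proof of Pr.(4-1).* By Lem.(4-1)(2) we may shrink $S$. By Th.(3-1), $\xi$ then lifts to $\tilde\xi\in F^aH^{t+1}_\Gamma(\mathcal V,\mathcal D)$.

If $a\le b$, then $H^{t+1}_\Gamma(\mathcal V)=0$, so $\tilde\xi$ comes from $H^t_\Gamma(\mathcal D)$. This group is zero for $a<b$ and is spanned by cycle classes for $a=b$. Taking closures of the cycles proves (1).

From now on assume $c<\theta$ and $\xi\ne0$. After an étale base change, the components $\Gamma_i$ of relative dimension $k$ have irreducible fibers. By Lem.(4-3) with $w=0$, none of them lies in $\mathcal X_j$. Thus $\Gamma$ meets $\mathcal D$ in codimension at least $b+1$. By (4-2) and (4-3), $\tilde\xi$ is determined by its images
$$\omega_i\in F^vH^v(\text{a dense open subset of }\Gamma_i),\qquad v=a-b-1,$$
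under the Gysin isomorphisms. In particular $a>b$.

The same argument applies on the complement of the union of those $\Gamma_i$ with $\omega_i\ne0$, and shows that $\tilde\xi$ vanishes there. So we may replace $\Gamma$ by this union.

Let $\Gamma_i^\circ$ be the complement in $\Gamma_i$ of $\mathcal Y$, $\Sigma_{j-1}$ and the fiberwise singular locus of $\Gamma$. Then $\omega_i$ is a logarithmic form on $\Gamma_i^\circ\setminus\Sigma_j$. It extends to $\Gamma_i^\circ$, since $\Sigma_j$ has codimension at least two there.

By (4-3) the image of $\tilde\xi$ in $H^{t+1}_\Gamma(\mathcal D)$ is zero. Generically along a component $\Delta$ of $\Gamma_i^\circ\cap\mathcal X_j$, this image is $\omega_i|_\Delta$ times the intersection multiplicity. Hence
$$\omega_i|_\Delta=0.\tag{4-4}$$

Consider the map $\gamma$ of Lem.(4-3) for $\Gamma$. Over a component $T$ of a general fiber, $\Gamma_i^\circ$ is a product $V\times T$. Filter the forms on $\Gamma_i^\circ$ by their degree along $\gamma(S)$, and take a non-zero coefficient of the leading term of $\omega_i$. This is a non-zero form of degree at most $v$ on $V\times T$, and it still satisfies (4-4). It is logarithmic, as one sees on a relative normal crossing compactification over a dense open subset of $\gamma(S)$.

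By Lem.(4-2), the reduced divisor of $F_j$ on $V$ depends on at most $v$ parameters. This divisor determines the restriction of $F_j$ to the fiber of $\Gamma_i$, up to a scalar and finitely many choices of multiplicities on the normalization. So Lem.(4-3) applies with $w=v+1=a-b$. It shows that $\Gamma$ is a single family $\Pi$ of $k$-planes and that $c\ge\theta-(a-b)$. This proves (2).

In case (3) we have $\Gamma_1^\circ=\Pi$, so $\omega_1$ is pulled back from $S$. As $\Pi\cap\mathcal X_j$ dominates $S$, (4-4) gives $\omega_1=0$, a contradiction.

In case (4), $\omega_1$ is a non-zero constant. By (4-4), $\Pi\cap\mathcal D=\emptyset$. Since $\Pi\cap\mathcal X_j$ has pure relative dimension $k-1$, it lies in $\mathcal Y$. The remaining assertions are the equality case of Lem.(4-3). ∎

## §5. Proof of Theorems (II) and (II′)

We return to the notation of §1. We first reduce to the case where $d\sigma$ has corank at most $c$ everywhere.

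Let $\mathbb G$ be the group generated by $GL_{n+1}$ and the invertible homogeneous substitutions
$$F_i\mapsto\sum_{i'} H_{ii'}F_{i'},\qquad G_l\mapsto z_lG_l+\sum_i H'_{li}F_i.$$
The tangent space to the orbit of $\sigma$ is $J\cap A_1(0)$. So $S\times\mathbb G\to A_1(0)$ has corank at most $c$. The new family has total space $\mathcal U\times\mathbb G$, and over $S\times\{1\}$ it is the old one. We pull a class back by the projection, treat it over $S\times\mathbb G$, and restrict to $S\times\{1\}$. Any additional smoothness or transversality hypothesis is preserved on an open neighborhood of $S\times\{1\}$. This gives the reduction.

Each $\Sigma_j$ misses $\mathcal X$, so its fibers have dimension at most $r-j-1\le k_j-2$. Thus §§2–4 apply to every $j\ge1$, with $k_j$ in place of $k$.

In Th.(II′), condition (4-1) holds by assumption. It also holds whenever $d_1\ge C^2$ and $c\le\theta_j$, because the degrees are increasing and so
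$$c+\kappa\le j\binom{d_j+k_j}{k_j}+\kappa\le3\kappa d_j^{k_j}.\tag{5-1}$$

Put $\mathcal U_j^\circ=\mathcal U_j\setminus\Sigma_j$, and let $\alpha\in F^aH^t(\mathcal U_j^\circ)$. If $\partial\alpha=0$, then $\alpha$ extends to $F^aH^t(\mathcal V)$. By (4-2) it extends further to $F^aH^t(\mathcal U_{j-1}^\circ)$, since $\Sigma_j$ has codimension at least $b+3$ in $\mathcal X_{j-1}$. Likewise $F^aH^t(\mathcal U_0)=F^aH^t(\mathcal U_0^\circ)$, since $\Sigma_0$ has codimension at least $b+2$.

Th.(II) now follows from Pr.(4-1)(2) and (3) by descending induction on $j$. In the same way Pr.(4-1)(1) gives Th.(II′) for $a<b$. It also shows that $F^bH^{2b}(\mathcal U)$ is spanned by cycle classes and classes from $\mathcal U_0$. To conclude we use Nori's observation:

$(*)$ *A quotient $H$ of the mixed Hodge structure $H^t(\mathcal U,\mathbb Q)$ with $F^{\lceil t/2\rceil}H_{\mathbb C}=0$ is zero.*

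Indeed, by Hodge symmetry every type $(p,q)$ of $H$ has $p,q<t/2$, whereas the weights of $H$ are at least $t$. ∎

*Proof of Cor.(1-1).* Make the same reduction. Assertion (2) is Pr.(4-1)(3) with $j=r+1$, $F_{r+1}=G_1$ and no boundary.

For (1), note that $\binom{\delta+k+1}{k+1}-n^2>r\binom{\delta+k}{k}$. So Th.(II) applies to $\mathcal U$. With indices $(a-1,b)$, it also applies to each hypersurface $G_l=0$ with boundary $G_1\cdots G_{l-1}=0$.

Let $V_l=\{G_1\cdots G_l\ne0\}\subset\mathbb P^n_S$ and $\alpha\in F^aH^t(V_l)$. The residue of $\alpha$ along $G_l=0$ is then the restriction of some $\beta\in F^{a-1}H^{t-1}(V_{l-1})$. If $l\ge2$, the class $\alpha-e_1^{-1}d\log(G_l^{e_1}/G_1^{e_l})\cup\beta$ comes from $F^aH^t(V_{l-1})$.

If $l=1$, the Gysin sequence gives $h\beta=0$, where $h$ is the hyperplane class. As $\beta$ involves only the powers $h^i$ with $i\le b<n$, we get $\beta=0$. So $\alpha$ comes from $\mathbb P^n_S$. Since $h=0$ on $V_1$, it comes from $S$. ∎

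## §6. Proof of Theorem (I)

We need to know that certain classes of planes are non-trivial. We use the familiar action of the diagonal on holomorphic forms (cf. [N]).

**Lemma (6-1).** *Assume $d_1>n$. Let $\Pi$ be a family of $k$-planes over $S$, and let $\Lambda\subset\mathbb P^n$ be a general linear subspace of codimension $k$.*

(1) *Suppose $\Pi\subset\mathcal X_i$, where $i\ge1$ and $g=n-i-k\ge1$, and suppose $S\to Q_i$ is dominant. Then $[\Pi]\in H^{2g}(\mathcal U_i^\circ)$ does not come from $\mathcal U_0$.*

(2) *Suppose $\Pi\cap\mathcal X_1\subset\mathcal Y$, and suppose $S$ dominates the space of all triples $(y,F_1|_\Lambda,(G_l|_\Lambda)_l)$ with $y\in\Lambda$, through $y=\Pi\cap\Lambda$. Then $[\Pi]\ne0$ in $H^{2g}(\mathcal V,\mathcal D)$, where $j=1$ and $g=n-k$.*

*Proof.* Put $i=0$ in case (2). Let $T$ be a component of a general fiber of the map which restricts the forms involved to $\Lambda$. Over $T$ the variety $X_0=\mathcal X_i\cap\Lambda$ is constant and smooth of dimension $g$, and so is the normal crossing divisor $Y$ cut on it by $\mathcal Y$ constant. Put $D_0=\emptyset$ in case (1) and $D_0=\mathcal X_1\cap\Lambda$ in case (2).

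After shrinking $T$, the point $\Pi\cap\Lambda$ gives a dominant map $y:T\to X_0\setminus D_0$, and $[\Pi]$ restricts to the class of its graph. Project this class to
$$\operatorname{Gr}^0_FH^g(X_0\setminus Y,D_0\setminus Y)\otimes H^g(T)=H^g(X_0,\mathcal O(-D_0))\otimes H^g(T).$$
By Serre duality the result is, up to a non-zero constant, the map
$$y^*:H^0(X_0,K_{X_0}(D_0))\to H^g(T).$$
This map is injective because $y$ is dominant, and its source is non-zero because $d_1>n$. In case (1), classes from $\mathcal U_0$ project to zero, since $H^g(\Lambda,\mathcal O)=0$. ∎

*Proof of (1).* Put $a=t-b$. By $(*)$ it suffices to prove surjectivity on $F^a$. For even $t$ this is Th.(II).

For odd $t$ we run the induction of §5. Suppose $\partial\alpha\ne0$ at step $j$. Then we are in the situation of Pr.(4-1)(4).

Let $j\ge2$. A boundary maps to zero in $H^{t+1}(\mathcal V)$. So $[\Pi]$ vanishes on $\mathcal V$, and hence on $\mathcal U_{j-1}^\circ$ by (4-2). This contradicts Lem.(6-1)(1).

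Let $j=1$. Then $c=\theta_1-1$, and $s\ge1$ because $\Pi\cap\mathcal X_1$ is non-empty. The forms $G_l|_\Pi$ are general. If $k_1\ge2$ they are irreducible, so $F_1|_\Pi$ is a constant times a monomial in them. Thus $\varepsilon=1$ in every case, contradicting $c<\Theta$. ∎

*Proof of (2).* We distinguish two cases.

*Case A: $\Theta=\theta_j$ for some $j$.* Let $S$ parametrize the pairs $(\Pi,\sigma)$, where $\Pi$ is a $k_j$-plane on which $F_1,\dots,F_j$ vanish. Put $\Phi=0$.

*Case B: $\varepsilon=1$ and $\Theta=\theta_1-1$.* Put $j=1$. Let $S$ parametrize the pairs $(\Pi,\sigma)$, where $\Pi$ is a $k_1$-plane and $F_1|_\Pi\in\mathbb C\,\Phi|_\Pi$. If $k_1\ge2$, we take for $\Phi$ a fixed monomial of degree $d_1$ in the $G_l$. If $k_1=1$, we also mark a zero of $G_1$ on $\Pi$, and take $\Phi=L^{d_1}$, where $L$ is a linear form defining this point on $\Pi$. This case is modelled on the cycles of [V2] and [O3].

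In both cases $\dim S=\dim A_1(0)-\Theta$. Write $F_1=z\Phi+\sum_iL_iH_i$, where the $L_i$ are the $j+b$ linear equations of $\Pi$. We check three points, shrinking $S$ as necessary.

*First, $S$ is a family.* Take the $G_l$ general. By Bertini's theorem $\Sigma_j\subset\Pi$. Along $\Pi$ the differentials of the $L_i$ and of those $G_l$ which vanish are independent. So $\Sigma_j$ lies in the degeneracy locus of a general $j\times(j+b)$ matrix of forms on $\Pi$, whose first row is $(H_i)$. This locus has dimension at most $k_j-b-1$, which is less than $r-j$ because $2b\ge m$. Hence general $F_{j+1},\dots,F_r$ have no common zero on it, and Bertini's theorem gives transversality along $\mathcal X$.

*Second, $d\sigma$ is generically injective, and so has corank $\Theta$.* A vector in its kernel moves $\Pi$ by a normal field $(l_i)$, where the $l_i$ are linear forms on $\Pi$. The sum $\sum l_iH_i|_\Pi$ is then a scalar multiple of $\Phi|_\Pi$, or a multiple of $L^{d_1-1}$ in the marked case. Choose coordinates $x_u$ on $\Pi$ and a general quadric $R$, and take
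$$H_i|_\Pi=R\,x_0^{d_1-3-2i}x_1^{2i}.$$
Divisibility by $R$ forces the sum to vanish. The forms $x_uH_i|_\Pi$ are linearly independent, so all $l_i=0$ and the vector is zero.

*Third, there is a new class.* In Case A put $a=b$ and $\alpha=[\Pi]\in F^bH^{2b}(\mathcal U_j^\circ)$. In Case B put $a=b+1$. Here $[\Pi]=h^{b+1}=0$ on $\mathcal U_0$, so the relative class of $\Pi$ equals $\partial\alpha$ for some $\alpha\in F^aH^{a+b}(\mathcal U_1^\circ)$. The dominance required in Lem.(6-1)(2) holds because $z$ and the $H_i$ are arbitrary.

By Lem.(6-1), $\alpha$ does not come from $\mathcal U_0$ over any dense open subset of $S$. By (5-1), Lem.(4-1)(1) and (4-2), the restriction $F^aH^{a+b}(\mathcal U_j^\circ)\to F^aH^{a+b}(\mathcal U)$ is injective for small $S$. So $\alpha|_{\mathcal U}$ does not come from $\mathcal U_0$ either. In Case A with $t$ odd, we replace $S$ by $S\times\mathbb G_m$ and multiply $\alpha$ by a generator of $H^1(\mathbb G_m)$.

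The resulting family has $c\le\Theta$, and $c=\Theta$ by (1). ∎

## §7. Proof of Theorem (III)

Let $\mathbf y$ be a sequence of bihomogeneous elements of $\bigoplus_\ell A_1(\ell)$, and let $N$ be a bigraded $A$-module. We write $H_q(\mathbf y;N)_{\nu,\ell}$ for the $q$-th Koszul homology in bidegree $(\nu+q,\ell)$, so that its coefficients lie in $N_\nu$. A vector space stands for any of its bases. We must show that $H_q(V;B)_{p+1,\ell}=0$.

Put $\bar A=A/(F_1,\dots,F_r)$ and
$$\mathbf z=(\partial\sigma/\partial X_0,\dots,\partial\sigma/\partial X_n,\ G_1\lambda_1,\dots,G_{s-1}\lambda_{s-1}).$$
By Euler's relation $B=\bar A/(\mathbf z)$. The theorem follows from two lemmas.

**Lemma (7-1).** *Let $W\subset A_1(0)$ have codimension $c$ and generate $\mathcal E$. Let $0\le u\le\min\{\nu-1,n-2\}$. Then $H_q(W;A)_{\nu,\ell}=0$ if $\delta(\nu-1-u)+\ell\ge q+c^{(u)}$.*

**Lemma (7-2).** *Let $i,\nu\ge1$ and $\ell\ge\mathbf d-n-1$. Then $H_i(\mathbf z;\bar A)_{\nu,\ell}=0$, unless $\nu=m+1$, $\ell=\mathbf d-n-1$ and $s\ge m+2+i$.*

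We first deduce the theorem. Let $W\subset A_1(0)$ be the inverse image of $V$. It generates $\mathcal E$ by transversality. Lift $V$ to a subspace of $W$.

The $i$-th term of the Koszul resolution of $\bar A$ over $A$ is a sum of modules $A(-e)$ with $e\le\mathbf d-(r-i)\delta$. So Lem.(7-1), with $\nu=p+1+i$, gives
$$H_{q'}(W;\bar A)_{p+1,\ell'}=0\qquad\text{for }q'\le q,\ \ell'\ge\ell.$$
Filtering by the exterior degree in $\mathbf z$, we get $H_q(\mathbf z,W;\bar A)_{p+1,\ell}=0$. The kernel of $W\to V$ maps into the ideal $(\mathbf z)\bar A$. Hence $H_q(\mathbf z,V;\bar A)_{p+1,\ell}$ is a direct summand of this group, and it vanishes too.

Now consider the spectral sequence $H_*(V;H_*(\mathbf z;\bar A))\Rightarrow H_*(\mathbf z,V;\bar A)$. The differentials leaving $H_q(V;B)_{p+1,\ell}$ end in subquotients of
$$\wedge^{q-1-i}V\otimes H_i(\mathbf z;\bar A)_{p+2,\ell}\qquad(1\le i\le q-1).$$
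Outside the excluded case these vanish by Lem.(7-2). Hence $H_q(V;B)_{p+1,\ell}=0$.

For the last assertion of the theorem, the right hand side of (1-1) has Macaulay expansion
$$c_0=\sum_{i=0}^{r-2}\binom{\delta-i+p+1}{\delta-i}+\sum_{i=n+q+2}^{\delta-r+1}\binom{i+p}{i}.$$
Thus $c^{(p)}\le c_0^{(p)}\le r\delta-n-q-1$, and we may take $u=p$. ∎

*Proof of Lem.(7-1).* The case $u=0$ is [AS, Lem.(7-2)]. We argue by induction on $u$. Let $H$ be a general hyperplane, and let $A_H$ and $W_H$ be the restrictions of $A$ and $W$.

Write $x_{\langle e\rangle}$ for the operation $x\mapsto x^{(1)}$ performed with $e$ in place of $\delta$. Green's theorem [G2] says that a subspace of $P^e$ of codimension $x$ restricts on $H$ to one of codimension at most $x_{\langle e\rangle}$. By [Ga, Lem.4.4, 4.5],
$$x_{\langle e\rangle}+y_{\langle e\rangle}\le(x+y)_{\langle e\rangle},\qquad x_{\langle e+1\rangle}\le x_{\langle e\rangle}.$$
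Filtering by the summands of $\mathcal E$, we get $\operatorname{codim}W_H\le c^{(1)}$. We have the exact sequence
$$H_{q+1}(W;A_H)_{\nu-1,\ell+1}\to H_q(W;A)_{\nu,\ell}\to H_q(W;A)_{\nu,\ell+1}.$$
Its first term is a sum of copies of $H_{q'}(W_H;A_H)_{\nu-1,\ell+1}$ with $q'\le q+1$. These vanish by induction, since $x\mapsto x^{(u-1)}$ is monotone and $(c^{(1)})^{(u-1)}=c^{(u)}$. So our group injects into the corresponding groups with larger $\ell$. For large $\ell$ those vanish by the case $u=0$. ∎

*Proof of Lem.(7-2).* On $X=\{F_1=\dots=F_r=0\}$ the sequence $\mathbf z$ defines an exact sequence
$$0\to\mathcal T\to\mathcal F\to\mathcal E\to0,\qquad \mathcal F=\mathcal O(1)^{n+1}\oplus\mathcal O^{s-1},$$
where $\mathcal T$ has rank $m$. Put $w=\nu+i$. The complex $\wedge^{w-\bullet}\mathcal F\otimes S^\bullet\mathcal E(\ell)$ resolves $\wedge^w\mathcal T(\ell)$, and our group is the $\nu$-th cohomology of its global sections.

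The terms of this complex have no intermediate cohomology. Since $K_X=\mathcal O(\mathbf d-n-1)$, the only non-zero $H^m$ is $\wedge^w\mathbb C^{s-1}$. It occurs in the term of degree zero, and only when $\ell=\mathbf d-n-1$. For $\nu=m+1$ our group is a quotient of this $H^m$, which gives the assertion in that case.

For $\nu\ne m+1$ our group injects into $H^\nu(X,\wedge^w\mathcal T(\ell))$. This is zero if $w>m$. If $w\le m$, it is Serre dual to $H^{m-\nu}(X,\wedge^{m-w}\mathcal T(\ell'))$ for some $\ell'$. The bundle $\wedge^{m-w}\mathcal T$ has a right resolution of length $m-w$ by sums of bundles $\mathcal O(e)$. As $m-w<m-\nu<m$, the last group vanishes. ∎

*Remark (7-1).* Let $k=p+1$, $m=2k$ and $\ell=\mathbf d-n-1\ge0$, and let all degrees equal $\delta$. Take $X$ general among those containing a $k$-plane $\Pi$. Let $V$ be the image of the elements of $A_1(0)$ whose $\mu_i$-coefficients vanish on $\Pi$. Then $c\le r\binom{\delta+k}{k}$. Restrict to $\Pi$, set $\lambda_l=0$, and use the resolution of $\wedge^kN_{\Pi/X}$ given by the normal sequence. This yields a surjection
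$$B_k(\ell)/V\cdot B_{k-1}(\ell)\to H^k(\Pi,\wedge^kN_{\Pi/X}(\ell))=H^k(\Pi,K_\Pi)\ne0.$$
So the complex of Th.(III) with $q=0$ is not exact, and the leading term of (1-1) is optimal.
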